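\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caU}{\mathcal{U}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{On the Clifford bound for the flat unitary summand\\ of the Hodge bundle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a non-isotrivial fibred surface $f\colon S\to B$ of genus $g$ and Clifford index $c_f$. Gonz\'alez-Alonso, Stoppino and Torelli showed that the flat unitary summand of $f_*\omega_f$ has rank at most $g-c_f$, and at most $g-c_f-1$ when the general fibre is a plane curve of degree at least $5$. We give a short proof of both bounds. The first follows from the base-point-free pencil trick and a linear differential equation for abelian integrals. The second is reduced to linear algebra.
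\end{abstract}

\section{Motivation and statement of the result}

Let $f\colon S\to B$ be a fibration of a smooth projective surface over a smooth projective curve, with fibres of genus $g\geq2$, and write $\omega_f$ for its relative dualizing sheaf. By a theorem of Fujita \cite{Fuj,CD}, the Hodge bundle splits as
\[
f_*\omega_f=\caU\oplus\caA,
\]
with $\caU$ flat unitary and $\caA$ ample. The {\em unitary rank} $u_f=\rk\caU$ is at least the relative irregularity $q_f=q(S)-g(B)$. When $f$ is non-isotrivial, both numbers can be bounded in terms of $g$ and of the Clifford index $c_f$ of the general fibre. The following results form the background of this note.

\begin{enumerate}
\item[(B1)] (Xiao \cite{Xiao}) One has $q_f\leq\frac{5g+1}{6}$. Chen, Lu and Zuo \cite{CLZ} noted that the argument also bounds $u_f$.
\item[(B2)] (Barja, Gonz\'alez-Alonso and Naranjo \cite{BGN}) One has $q_f\leq g-c_f$.
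\item[(B3)] (Favale, Naranjo and Pirola \cite{FNP}) For families of smooth plane curves of degree at least $5$, one has $q_f\leq g-c_f-1$.
\end{enumerate}

The monodromy of $\caU$ can be infinite \cite{CD}, so a bound for $q_f$ does not pass to $u_f$ by base change. Nevertheless (B2) and (B3) do hold for $u_f$. Our purpose is to give a simpler proof of this fact.

\begin{thm}[Gonz\'alez-Alonso, Stoppino and Torelli \cite{GST}]\label{thm:main}
Every non-isotrivial fibration $f\colon S\to B$ of genus $g\geq 2$ satisfies
\begin{equation}\label{eq:main}
u_f\leq g-c_f.
\end{equation}
When the general fibre is isomorphic to a plane curve of degree $d\geq5$, it also satisfies
\begin{equation}\label{eq:plane}
u_f\leq g-c_f-1.
\end{equation}
\end{thm}

The only earlier proof we know is that of \cite{GST}, part of which is revisited in \cite{GT}. For (\ref{eq:main}), it obtains divisors supporting the Kodaira--Spencer classes from the adjoint theorem \cite{CP,GA}, arranges them in a family, and makes them minimal. It then uses relative Ext sheaves to lift a line bundle to $\Omega^1_S$ over a tube, and concludes with the lifting lemma of \cite{PT} and a Castelnuovo--de Franchis theorem for non-compact surfaces. For (\ref{eq:plane}), it quotes \cite[Theorem 1.3]{FNP}. That theorem rests on Griffiths' description of the Jacobian ring, on Macaulay duality, and on two theorems of Green about linear systems.

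None of these tools is needed below. Suppose that $u_f>g-c_f$. On each fibre separately, the base-point-free pencil trick yields a relation among the derivatives of the abelian integrals of the flat forms. This relation is a transport equation, and solving it shows that the function field of the fibre does not vary. In particular, no divisor or line subbundle has to be put in a family. For plane curves we use the following statement, whose proof takes one Wronskian and one common eigenvector. Here $R_k$ is the space of forms of degree $k$ in $R=\mC[x_0,x_1,x_2]$.

\begin{pro}\label{pro:forms}
Let $n\geq2$ and let $\lambda\colon R_{2n}\to\mC$ be a non-zero linear map. Suppose that the bilinear form $(G,H)\mapsto\lambda(GH)$ on $R_n$ has rank $r<n$. Then the forms $G\in R_{n+2}$ such that $\lambda(GR_{n-2})=0$ have a common zero in $\mP^2$.
\end{pro}

Apart from Fujita's theorem, which defines $u_f$, we use only textbook results. The main one is the existence of a pencil of degree at most $\frac{g+3}{2}$ on a curve of genus $g$.

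\begin{rmk}
Several ideas are borrowed. As in \cite{BGN,GST}, we study the restriction of $\Omega_S^1$ to a fibre, and the condition $u_f>\frac{g+1}{2}$ is exploited through the Riemann--Hurwitz formula. The use of a pencil in Lemma \ref{lem:pencil} is Mukai's \cite{Muk}, and the count of sections that follows it appears in Pirola's proof of a bound of Ginensky \cite[Theorem 2.4]{BGN}. The construction in Section \ref{sec:flat} is the elementary local case of the lifting lemma of \cite{PT}. The functions in Lemma \ref{lem:field} come from the classical proof of the Castelnuovo--de Franchis theorem \cite[Chapter X]{Beau}, which \cite{GST} follows; we need them only on a single curve. Proposition \ref{pro:forms} could also be deduced from the theorems of Macaulay and Gotzmann on Hilbert functions, and its consequence for plane curves is the rank estimate of \cite{FNP}. Finding points from the eigenvectors of multiplication operators is a standard method in tensor decomposition \cite{BCMT}.
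\end{rmk}

\medskip
\textbf{Assumptions and notation:} We work over $\mC$. A fibration is a surjective morphism with connected fibres, and it is isotrivial if its smooth fibres are all isomorphic. The letter $C$ always denotes a smooth connected projective curve of genus $g\geq2$.

\section{Some results on differentials and on ternary forms}

\subsection{Flat sections and abelian integrals}\label{sec:flat}

We use Fujita's theorem in the following form. Its last sentence describes how the summand is constructed in \cite{CD} (Sections 1.2 and 2 of the arXiv version).

\begin{thm}[\cite{Fuj,CD}]\label{thm:fujita}
There is a decomposition $f_*\omega_f=\caU\oplus\caA$ with $\caU$ flat unitary and $\caA$ ample. It can be chosen so that, over the regular values of $f$, the bundle $\caU$ has local frames which are flat for the Gauss--Manin connection.
\end{thm}

The rank $u=u_f$ does not depend on the decomposition, because an ample bundle has no non-zero map to a flat unitary one.

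Let $\Delta\subset B$ be a small disk of regular values with coordinate $t$, and put $X=f^{-1}(\Delta)$ and $C_t=f^{-1}(t)$. A flat frame of $\caU$ consists of relative holomorphic $1$-forms $\eta_1,\dots,\eta_u$ on $X$ which are linearly independent on each fibre and have constant periods. After shrinking $\Delta$, choose a holomorphic section $\sigma\colon\Delta\to X$, which may be taken through any given point of $C_0$. Integrating along paths in the fibres, set
\[
h_i(x)=\int_{\sigma(t)}^x\eta_i\qquad(x\in C_t).
\]
Two local branches of the holomorphic function $h_i$ differ by a period, hence by a constant. So $dh_i$ is a well-defined holomorphic $1$-form on $X$, and it induces $\eta_i$ on the fibres.

The rank two bundle $E_t=\Omega^1_X|_{C_t}$ fits in the exact sequence
\begin{equation}\label{eq:ks}
0\longrightarrow\caO_{C_t}\stackrel{dt}{\longrightarrow}E_t\longrightarrow\omega_{C_t}\longrightarrow0,
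\end{equation}
whose class is the Kodaira--Spencer class $\xi_t\in H^1(T_{C_t})$. Thus $\det E_t\cong\omega_{C_t}$, and $dt,dh_1,\dots,dh_u$ are $u+1$ linearly independent sections of $E_t$.

\subsection{Two lemmas on curves}

For a line bundle $L$ on $C$, Riemann--Roch gives
\[
\Cliff(L):=\deg L-2h^0(L)+2=g+1-h^0(L)-h^1(L).
\]
For $g\geq4$, the Clifford index $\Cliff(C)$ is the least value of $\Cliff(L)$ with $h^0(L),h^1(L)\geq2$. For $g\leq3$ it is $0$ if $C$ is hyperelliptic and $1$ otherwise. In every genus, $h^0(L),h^1(L)\geq2$ implies $\Cliff(L)\geq\Cliff(C)$. By the existence theorem of Brill--Noether theory \cite[Chapter V, (1.1)]{ACGH}, $C$ has a base-point-free pencil of degree $k\leq\frac{g+3}{2}$, and $\Cliff(C)\leq\frac{g-1}{2}$.

\begin{lem}[cf.\ \cite{Muk}]\label{lem:pencil}
Let $E$ be a rank two bundle on $C$ with $\det E\cong\omega_C$ and $h^0(E)>g+1-\Cliff(C)$. Then $E$ has a line subbundle $L$ with $h^0(L)\geq2$ and $h^0(E/L)\leq1$.
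\end{lem}

\begin{proof}
A pencil as above gives an exact sequence $0\to A^{-1}\to\caO_C^{\oplus2}\to A\to0$ with $\deg A=k\leq\frac{g+3}{2}<h^0(E)$. Tensoring it with $E$, we get
\[
2h^0(E)\leq h^0(E\otimes A^{-1})+h^0(E\otimes A)=2h^0(E\otimes A^{-1})+2k.
\]
The equality follows from Riemann--Roch and Serre duality, since $E^\vee\otimes\omega_C\cong E$. Hence there is a non-zero map $A\to E$. The saturation $L$ of its image has $h^0(L)\geq2$ and $E/L\cong\omega_C\otimes L^{-1}$, so
\[
h^0(E)\leq h^0(L)+h^1(L)=g+1-\Cliff(L).
\]
Therefore $\Cliff(L)<\Cliff(C)$, which forces $h^0(E/L)=h^1(L)\leq1$.
\end{proof}

\begin{lem}\label{lem:field}
Let $\eta_1,\dots,\eta_u\in H^0(\omega_C)$ be linearly independent, with $u>\frac{g+1}{2}$. Then the functions $a_i=\eta_i/\eta_1$ and $a_2'=da_2/\eta_1$ generate the field $\mC(C)$ over $\mC$.
\end{lem}

\begin{proof}
Since $a_2$ is not constant, the subfield they generate corresponds to a finite morphism $\pi\colon C\to Y$ onto a smooth projective curve. Each $\eta_i=(a_i/a_2')\,da_2$ is the pull-back of a rational $1$-form on $Y$. That form is holomorphic, because a pole would pull back to a pole. Hence $g(Y)\geq u$, and Riemann--Hurwitz gives
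\[
g-1\geq(u-1)\deg\pi>\tfrac{g-1}{2}\deg\pi.
\]
Thus $\deg\pi=1$.
\end{proof}

\subsection{Linear functionals of small rank}

\begin{proof}[Proof of Proposition \ref{pro:forms}]
For $0\leq k\leq2n$ put
\[
Q_k=R_k/\{G\in R_k:\lambda(GR_{2n-k})=0\}.
\]
Then $Q=\bigoplus Q_k$ is a graded quotient ring of $R$, and $\lambda$ induces perfect pairings $Q_k\times Q_{2n-k}\to\mC$. Moreover $\dim Q_n=r$, and $r\geq1$ because $\lambda\neq0$.

Let $\ell_s=x_0+sx_1+s^{n+1}x_2$ for $s\in\mC$. The monomials of degree $n$ all occur in $\ell_s^n$, each with a different power of $s$, so the forms $\ell_s^n$ span $R_n$. The coordinates of $\ell_s^n$ in a basis of $Q_n$ are therefore $r$ linearly independent polynomials in $s$. Choose $s_0$ at which their Wronskian is non-zero, and put $\ell=\ell_{s_0}$. Then $Q_n$ is spanned by the derivatives of $s\mapsto\ell_s^n$ at $s_0$ of orders $0,\dots,r-1$. As $r-1\leq n-2$, these are all divisible by $\ell^2$, so
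\begin{equation}\label{eq:square}
Q_n=\ell^2Q_{n-2}.
\end{equation}

Multiplying (\ref{eq:square}) by $R_1$ and by $R_2$ gives $Q_{n+1}=\ell^2Q_{n-1}$ and $Q_{n+2}=\ell^2Q_n=\ell^4Q_{n-2}$. Dual spaces have equal dimension, so multiplication by $\ell^2$ is injective on $Q_{n-1}$ and multiplication by $\ell^4$ is injective on $Q_{n-2}$. In particular we may cancel $\ell$ in the inclusion $\ell Q_{n-1}\subseteq\ell^2Q_{n-2}$. It follows that $\ell\colon Q_{n-2}\to Q_{n-1}$ is bijective.

Define endomorphisms $T_0,T_1,T_2$ of $Q_{n-2}\neq0$ by $\ell\,T_i(b)=x_ib$. They commute, since $\ell^2\,T_iT_j(b)=x_ix_jb$. Let $b\neq0$ be a common eigenvector, with eigenvalues $p=(p_0,p_1,p_2)$. Then $x_ib=p_i\ell b$ for each $i$, and hence
\[
\lambda(Gb)=G(p)\,\lambda(\ell^{n+2}b)\qquad\text{for all }G\in R_{n+2}.
\]
The left side is non-zero for some $G$, because the pairing is perfect. So $p\neq0$ and $\lambda(\ell^{n+2}b)\neq0$. Consequently every $G$ with $\lambda(GR_{n-2})=0$ vanishes at $[p]\in\mP^2$.
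\end{proof}

\section{The bounds for $u_f$: proof of Theorem \ref{thm:main}}

Since $f$ is non-isotrivial, all but finitely many fibres are smooth, have Clifford index $c_f$, and have non-zero Kodaira--Spencer class. We take $\Delta$ away from the remaining fibres and keep the notation of Section \ref{sec:flat}.

\subsection{Proof of inequality (\ref{eq:main})}

Assume that $u>g-c_f$. Then $u>\frac{g+1}{2}$, and in particular $u\geq2$. Take $\sigma$ through a point of $C_0$ at which $\eta_1$ and $d(\eta_2/\eta_1)$, as forms on $C_0$, do not vanish. Near this point use the branches of the $h_i$ that vanish along $\sigma$, and put $z=h_1$. Then $(z,t)$ are coordinates on a small bidisk, on which
\[
a_i:=\eta_i/\eta_1=\partial_zh_i\qquad\text{and}\qquad\partial_za_2\text{ has no zeros}.
\]

Fix $t$. Since $h^0(E_t)\geq u+1>g+1-c_f$, Lemma \ref{lem:pencil} provides a line subbundle $L_t\subset E_t$. It is non-trivial, as $h^0(L_t)\geq2$, so the nowhere vanishing section $dt$ does not lie in it. The image of $dt$ therefore spans $H^0(E_t/L_t)$, and there are numbers $v_i(t)$ such that
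\[
dh_i-v_i(t)\,dt\in H^0(L_t)\qquad(i=1,\dots,u).
\]
Two sections of $L_t$ have zero wedge product. So along $C_t$ we have
\[
0=\bigl(dz-v_1(t)\,dt\bigr)\wedge\bigl(dh_i-v_i(t)\,dt\bigr)=\bigl(\partial_th_i+v_1(t)\,\partial_zh_i-v_i(t)\bigr)\,dz\wedge dt.
\]
Differentiating the coefficient with respect to $z$ gives
\begin{equation}\label{eq:transport}
\partial_ta_i+v_1(t)\,\partial_za_i=0\qquad(i=1,\dots,u).
\end{equation}

This holds for every small $t$, and the case $i=2$ shows that $v_1=-\partial_ta_2/\partial_za_2$ is holomorphic. Let $\gamma(t)$ be its primitive with $\gamma(0)=0$. By (\ref{eq:transport}),
\[
a_i(w+\gamma(t),t)=a_i(w,0)\qquad\text{for small }w\text{ and }t.
\]
On $C_t$ the function $w=z-\gamma(t)$ is a local coordinate with $dw=\eta_1$. Laurent expansion at $w=0$ embeds $\mC(C_t)$ in $\mC((w))$. By Lemma \ref{lem:field}, the image is the field generated over $\mC$ by the series $a_i(w,0)$ and $\partial_wa_2(w,0)$, which does not depend on $t$.

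Hence $C_t\cong C_0$ for all small $t$. The moduli map of $f$ is then constant on an open set, and so it is constant. This contradicts the assumption that $f$ is non-isotrivial.\qed

\subsection{Proof of inequality (\ref{eq:plane})}

The embeddings of degree $d$ of the smooth fibres in $\mP^2$ are parametrized by a scheme of finite type, open in the relative scheme of morphisms. By hypothesis it dominates $B$, so it has a holomorphic section over some disk. We may thus choose $\Delta$ so that there is a holomorphic map $\phi\colon X\to\mP^2$ embedding each fibre as a curve of degree $d$.

Write $C=C_0=\{F=0\}$, $E=E_0$, $F_i=\partial F/\partial x_i$ and $n=d-3\geq2$. The adjunction isomorphism $\caO_C(n)\cong\omega_C$ is multiplication by
\begin{equation}\label{eq:adj}
\frac{x_1dx_2-x_2dx_1}{F_0}=\frac{x_2dx_0-x_0dx_2}{F_1}=\frac{x_0dx_1-x_1dx_0}{F_2}.
\end{equation}
It identifies $R_n$ with $H^0(\omega_C)$ and maps $R_{2n}$ onto $H^0(\omega_C^{\otimes2})$. Tensor (\ref{eq:ks}) with $\omega_C$, and use the connecting homomorphism to define
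\[
\lambda\colon R_{2n}\longrightarrow H^0(\omega_C^{\otimes2})\longrightarrow H^1(\omega_C)\cong\mC.
\]
The second arrow is cup product with $\xi_0\neq0$, so $\lambda\neq0$ by Serre duality. By construction, $\lambda$ kills every quadratic differential that lifts to a section of $E\otimes\omega_C\cong E(n)$. We apply this twice.

First, for any $\eta\in H^0(\omega_C)$ the product $\eta_i\eta$ lifts to $dh_i\otimes\eta$. So the bilinear form $\lambda(GH)$ on $R_n$ has rank at most $g-u$.

Second, the numerators in (\ref{eq:adj}) are sections of $\Omega^1_{\mP^2}(2)$. Their pull-backs by $\phi$ give sections of $E(2)$, which lift the sections $F_0,F_1,F_2$ of $\omega_C(2)\cong\caO_C(n+2)$. Multiplying by forms of degree $n-2$, we get $\lambda(F_iR_{n-2})=0$ for $i=0,1,2$.

The $F_i$ have no common zero in $\mP^2$, because $C$ is smooth. Proposition \ref{pro:forms} therefore gives $g-u\geq n=d-3$. Finally, $h^0(\caO_C(1))=3$ and $h^1(\caO_C(1))=h^0(\caO_C(d-4))\geq3$, so $c_f\leq\Cliff(\caO_C(1))=d-4$. Hence $g-u\geq c_f+1$.\qed

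\section{Examples}

We close with two examples which mark the limits of the arguments. They are not used in the proof.

\begin{ex}
Inequality (\ref{eq:main}) does not follow from the first-order deformation of one fibre alone. Let $\Cliff(C)\geq2$, and let $\xi\in H^1(T_C)=H^0(\omega_C^{\otimes2})^\vee$ be a Schiffer variation, that is, evaluation at a point $x\in C$. The corresponding extension $0\to\caO_C\to E\to\omega_C\to0$ does not split. Yet all of $H^0(\omega_C(-x))$ lifts to $E$, and this space has dimension $g-1>g-\Cliff(C)$. This is why (\ref{eq:transport}) is needed for all small $t$.
\end{ex}

\begin{ex}[cf.\ \cite{FNP}]
Proposition \ref{pro:forms} fails for $r=n$. Let $\lambda(G)$ be the coefficient of $x_1^{n-1}x_2^{n+1}$ in $G\in R_{2n}$. Then $Q_n$ has as a basis the monomials $x_1^jx_2^{n-j}$ with $0\leq j\leq n-1$, so $r=n$. On the other hand $\lambda(x_i^{n+2}R_{n-2})=0$ for $i=0,1,2$. The three powers $x_i^{n+2}$ have no common zero in $\mP^2$. Up to a scalar, they are the partial derivatives of the Fermat polynomial of degree $n+3$.
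\end{ex}

\end{document}
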